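# Permanent chimera states in a multilayer network of coupled and uncoupled neurons with long inter-layer delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Majhi, Perc and Ghosh show chimera states in a two-layer network of Hindmarsh–Rose neurons in which one layer is uncoupled, the other is electrically coupled, and delayed chemical synapses join the two. We prove that this network has between-layer synchronous chimera states that last for all time, on open sets of initial histories, for every network size and coupling range. At the published neuron and synapse parameters, and for explicit coupling strengths and long delays, all $2^N$ divisions of the $N$ replica pairs into active and quiescent pairs coexist. For slow adaptation and steep synapses, every bounded integer frequency profile occurs, identically in both layers. With nonlocal or global coupling, an oscillating phase-locked domain can then coexist with a domain of pairwise different frequencies. We also prove that the coherent steady state is stable for every delay once the chemical coupling reaches 2.9. Delay therefore does not annihilate coherence, as the simulations suggested. It creates chimeras that coexist with it.

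**A finite simulation cannot tell a chimera state from a long transient, nor a state that has disappeared from one that is merely hard to reach. We address both questions by proof for a network of coupled and uncoupled neurons. Each neuron and its replica form a delayed loop that can store circulating pulses. We show that weak electrical coupling cannot erase what is stored, however large the network is.**

## I. Introduction

In a chimera state, identical units divide into a coherent and an incoherent group [1]. Majhi, Perc and Ghosh [2,3] found such states in uncoupled neurons that communicate through a second, coupled layer. Ref. [3] reports that the two layers show the same chimera pattern for local, nonlocal and global electrical coupling. It also reports that inter-layer delay enlarges the chimera region and removes the coherent one. Later studies treat delay-controlled chimeras in other multiplex networks [4,5], and Ref. [6] surveys the field. To our knowledge, the evidence for chimeras in the network of Ref. [3] has remained numerical.

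For finite networks of phase oscillators, Ashwin and Burylko [7] defined weak chimeras by the coexistence of equal and unequal mean frequencies. They and Bick and Ashwin [8] constructed examples from weakly coupled modules. The idea that multistable units generate many network patterns goes back at least to MacKay and Sepulchre [9]. Chimeras caused by internal delayed feedback appear in Ref. [10], and chimeras with a quiescent domain in Ref. [11].

Several ideas about individual neurons also enter our proofs. Delayed loops can store spike patterns [12]. Two delay-coupled excitable units can oscillate while their rest state remains stable [13], and Laing and Krauskopf [14] analyze such solutions exactly for two pulse-coupled theta neurons. Coexistence of arbitrarily many cycles has been proved for singularly perturbed delay models of neurons [15]. We use the step-function approximation of a synapse [16] and the slowing of a pulse by incomplete recovery from its predecessor [17].

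Here we work with the full Hindmarsh–Rose equations of Ref. [3]. We prove that the chimeras are permanent, with bounds that do not depend on the size of the network, and we prescribe their spatial patterns and frequency profiles. The delays in our chimera theorems are much longer than those simulated in Ref. [3]. Our theorem on coherence holds for all delays.

Section II gives the model and two basic estimates. Section III A treats the coherent state. Section III B constructs chimeras at the published neuron and synapse parameters, and Sec. III C constructs prescribed frequency profiles. Section IV discusses the scope of the results.

## II. Mathematical form of the network

Put $f(x)=2.8x^2-x^3$ and $h(x)=4.4x^2-f(x)=x^3+1.6x^2$. Neuron $i\in\mathbb Z_N$ of layer $k\in\{1,2\}$ obeys

$$
\dot x=f(x)-y-z+g(2-x)+I,\qquad \dot y=4.4x^2-y,\qquad \dot z=c(9x+5-z). \tag{1}
$$

Its *input* is the delayed potential $X(t)=x_{i,3-k}(t-\tau)$ of its replica, and

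$$
g=K\,\Gamma(X),\qquad \Gamma(X)=\frac1{1+e^{-\lambda(X-\Theta)}},\qquad \Theta=-0.25 .
$$

Here $K=K_{ch}$ is the chemical coupling strength. The electrical current is $I=0$ in layer I and

$$
I=K_{el}\sum_{j=i-P}^{i+P}(x_{j,2}-x_{i,2})
$$

in layer II, with $K_{el}\ge0$ and $1\le P\le (N-1)/2$. We write $\kappa=2PK_{el}$ and $Y=y+z$. The published values are $c=0.001$ and $\lambda=10$. Open sets of histories on $[-\tau,0]$ refer to the $C^1$ norm.

A downward crossing of $\Theta$ is a *fall*, and an interval spent below $\Theta$ is a *pause*. The frequency of a neuron is its number of falls per unit time.

As in Ref. [3], between-layer synchrony means that both layers have the same coherent and incoherent groups. It cannot mean equality of the two layers. If they were equal and $K_{el}>0$, subtracting their equations would give $I=0$ at every site, and all potentials would coincide.

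We repeatedly use the identity

$$
\frac{d}{dt}(x-y)=-h(x)-z+g(2-x)+I. \tag{2}
$$

We also need a quadratic Lyapunov function of a type familiar from Hindmarsh–Rose synchronization [18]. Let $(u,v,w)$ be the difference of two solutions with the same $g$, and collect any difference in their forcing in a term $J$ of the $u$ equation. Set

$$
\beta=8.8\cdot\tfrac{14}{15},\qquad L_0=u^2+v^2/\beta,\qquad L=L_0+w^2/(9c).
$$

If $m$ is the mean of the two potentials, the difference quotient of $f$ is at most $2.62-3(m-\frac{14}{15})^2$. The mixed term in $\dot L_0/2$ is $\frac{15}{14}(m-\frac{14}{15})uv\le3(m-\frac{14}{15})^2u^2+0.096v^2$. Therefore

$$
\tfrac12\dot L_0\le-(g-2.62)u^2-0.2v^2/\beta+u(J-w), \tag{3}
$$

$$
\tfrac12\dot L\le-(g-2.62)u^2-0.2v^2/\beta-w^2/9+uJ. \tag{4}
$$

## III. Results

### A. The coherent state under instantaneous and delayed interaction

A homogeneous steady state solves $h(x)+9x+5=K(2-x)\Gamma(x)$. This equation makes $K$ an increasing function of $x\in[0,2)$, so there is at most one such state with $x>0$.

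**Theorem 1.** *Let $c=0.001$ and $\lambda=10$. For $K\ge2.9$, the homogeneous steady state with $x>0$ exists and is exponentially stable for all $\tau\ge0$, $K_{el}\ge0$, $N$ and $P$. For $K=2.85$ and $\tau=0$ it is unstable.*

*Proof.* At $x=0.042$ we have $h+9x+5<5.381$ and $2.9(2-x)\Gamma>5.387$. So for $K\ge2.9$ there is a root in $(0.042,2)$. At this root put

$$
A=\frac{h+9x+5}{2-x}-f'(x),\qquad B=8.8x,\qquad D=10(1-\Gamma)(h+9x+5).
$$

After diagonalizing the electrical coupling, the characteristic equations are

$$
Q(s)\,[Q(s)+\mu]=D^2e^{-2s\tau},\qquad Q(s)=s+A+\frac{B}{s+1}+\frac{9c}{s+c},\qquad \mu\ge0 .
$$

From $1/(2-x)\ge\frac12+\frac x4$ we get $A\ge2.5$. For $\operatorname{Re}s\ge0$ we thus have $\operatorname{Re}Q\ge2.5$ and $|Q+\mu|\ge|Q|$. By the maximum principle for $1/Q$, it suffices to prove $|Q(i\omega)|>D$.

The quantity $D$ decreases with $x$. For $x\ge0.06$ it is below $2.4$, which settles that case. For $0.042\le x\le0.06$ we have $D<2.76$ and $0.369<B<0.53$. With $r=1/(1+\omega^2)$,

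$$
\begin{aligned}
|Q(i\omega)|^2&\ge(A+Br)^2+\omega^2(1-Br)^2-18c\\
&=A^2-1-2B+r^{-1}+B(2A+B+2)r-18c\\
&\ge5.232-2B+2\sqrt{7B}>7.7>D^2 .
\end{aligned}
$$

For $K=2.85$ the root lies in $(0.032,0.033)$, where $A+B<2.81$ and $D>2.95$. At $\tau=0$ the equation $Q=D$ is a monic cubic. Its linear coefficient $(A-D)(1+c)+B+10c$ is negative, so it has a root with positive real part. ∎

Ref. [3] locates the onset of coherence at $K=2.9$ for $\tau=0$, in agreement with this theorem. It finds no coherent state with $K\le4$ for $\tau\ge3.5$. Theorem 1 shows that a stable one still exists there, although those simulations did not reach it.

### B. Delayed interaction: chimeras at the published parameters

Let $S_*=(x_*,y_*,z_*)$ be the equilibrium of (1) with $g\equiv K$ and $I=0$. For $K=20$ it is $S_*\approx(1.0954,\,5.279,\,14.858)$.

**Theorem 2.** *Let $c=0.001$, $\lambda=10$, $K=20$, $PK_{el}\le0.015$ and $\tau\ge3100$. For all $N$ and $P$ and every set $\mathcal A\subset\mathbb Z_N$, there is a nonempty open set of histories for which the following holds for all time.*

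1. *If $i\notin\mathcal A$, both neurons of pair $i$ satisfy $|x-x_*|\le0.03$.*
2. *If $i\in\mathcal A$, the two neurons fall alternately, at intervals between $\tau+0.057$ and $\tau+0.1$. Every pause lasts between 30 and 590 time units.*

For nearest-neighbor coupling, this covers the whole range $0\le K_{el}\le0.015$ of Ref. [3].

*Proof.* We describe a class of pauses that a neuron passes on to its replica, whatever its electrical neighbors do. At corners, derivatives are one-sided.

*Preliminary bounds.* We work up to the first time at which some $z$ reaches $0.25$. Step 4 shows that there is no such time. Until then, solutions starting near $S_*$ satisfy

$$
-3.2\le x\le2.8,\quad 0\le y\le45.1,\quad z\le15,\quad |I|\le0.18,\quad \dot x\ge-77 .
$$

The vector field points inward on the $x$ and $y$ faces of this box, and the last two bounds follow from the first three. For the $z$ face, note that $-h(x)+g(2-x)\le44.5-27x$ in the box. By (2), the quantity $z+\frac c3(x-y)$ has derivative at most $c(19.9-\frac43z)$. It stays below $14.95$, so $z<14.97$.

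*Regular signals.* Put $V(x)=0.4(x+1.2)(1-x)$. Call a signal $X$ *regular* if $\dot X\ge-77$, and if $X\ge0.7$ except during excursions of the following form. An excursion has a fall time $s$ and a rise time $r\ge s+30$, and begins at $s-0.074$.

- **(F)** $X\ge\min\{0.7,\Theta+13(s-t)\}$ for $t\le s$, and $X\le\max\{-1.1,\Theta-13(t-s)\}$ for $s\le t\le r$.
- **(R)** $X(r)=-1.1$, and $\dot X\ge V(X)$ from $r$ until $X$ reaches $0.8$. The excursion then ends.
- **(L)** $X\le\Theta$ on $[s,s+30.1]$, and $X\ge\min\{0.2,\Theta+13(t-s-590)\}$ for $t\ge s+590$.

Call a neuron *ready* if $x\in[1.06,1.13]$, $y\in[5.05,5.51]$ and $z\in[14.75,14.96]$. Suppose a neuron is ready when a regular input excursion with $s=0$ begins. We show that it makes a regular excursion with fall time $s'\in[0.057,0.1]$, and that it is ready again from $t=6103$ on.

*Step 1: the fall.* As long as $-1.1\le x\le1.15$ and $t\le0.17$, we have $z\in[14.74,14.97]$ and $y\le5.59$. Hence $Y-I\le20.74$.

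For $x\le1.06$ we have $f(x)+20(2-x)>20.75$. So $\xi=2-x$ obeys $\dot\xi\le(20-g)\xi$ whenever $\xi\ge0.94$. By (F),

$$
\int_{-0.074}^0(20-g)\,dt<0.107,\qquad \int_0^{0.17}g\,dt<0.108 .
$$

For $t\le0$ this gives $x\ge0.95$, then $y\ge4.96$ and $Y\ge19.7$. For $0\le t\le0.17$ we get $Y\ge18.92$, while $g\le10$. In both cases $\dot x<0$ at $x=1.15$, so that level is not reached.

For $t\ge0$ we have $\dot x\ge-20.74$. Thus $s'\ge1.2/20.74>0.057$. Also, when the potential is at a level $x\le0.7$, condition (F) gives

$$
g\le\max\{0.0041,\ 20/(1+e^{6.26(0.95-x)})\}.
$$

It follows that $f(x)+g(2-x)\le5.54$ and $\dot x\le-13.2$ on $[-1.1,0.7]$. Finally, $\dot x\le-16.55+2.25g$ for $x\ge\Theta$, so $s'\le1.643/16.55<0.1$. The neuron therefore reaches $-1.1$ before $t=0.17$, and its fall has the form required by (F).

*Step 2: the pause.* While $X\le-1.1$ we have $-0.18\le g(2-x)+I\le0.21$. Since $|\dot z|\le0.039$, we have $z\ge13.5$ until $t=30.2$. Hence $x$ stays below $-1.1$ until $t=30$.

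Put $\mathcal N=(x+3)_++1.25(39.6-y)_+$ and $m=(3-x)/2\ge2.05$. Since $-h(-3)=12.6<z-0.21$,

$$
\dot{\mathcal N}\le m(5.4-3m)(x+3)_+-0.25(39.6-y)_+\le-0.2\,\mathcal N .
$$

From $\mathcal N(0.17)\le51.4$ we get $x(30)<-2.8$ and $y(30)>39.4$. Because $\dot y\ge-y$, it follows that $Y>45.7$ on $[30,30.2]$. This prevents $x$ from reaching $-1.1$ while $g\le10$, and from reaching $\Theta$ for any $g\le20$. So the output has rise time $r'\ge30.1\ge s'+30$ and satisfies the first half of (L).

On $[30,r]$ the set $\{x\le-1.6,\ y\ge11.264\}$ is invariant, since $z>0.21$.

*Step 3: the rise.* When $x$ first returns to $-1.2$, we have $t>r$ and $\dot x\ge0=V(-1.2)$. To prove that $\dot x\ge V(x)$ persists, consider a time with $x\in[-1.2,0.8]$ and $\dot x=V(x)$. Let $\Delta=\frac d{dt}(\dot x-V(x))$ and $q=y-4.4x^2$. We have $\dot z\le0.02$ and $\dot I\ge-2.31-0.03V$. The product $(f'-V'-0.03)V$ is at least $-2.1$ for $x<0$ and is nonnegative for $x\ge0$. Hence

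$$
\Delta\ge q+\dot g(2-x)-gV(x)-2.33-2.1\cdot\mathbf 1_{x<0}. \tag{5}
$$

Suppose first that $g\ge5$. While the input is rising, $10\,\Gamma(X)V(X)\ge1$, which gives $g+\dot g\ge20$. Afterwards $g>19.99$ and $\dot g>-1.16$. In either case

$$
g+\dot g\ge18.8 . \tag{6}
$$

Substituting $q=g(2-x)-V-h-z+I$ in (5) gives

$$
\Delta\ge10.01-17.12x+6.8x^2-x^3-2.1\cdot\mathbf 1_{x<0}>0.15 .
$$

Suppose next that $g\le5$, so that $X<-0.35$. On $[-1.1,-0.8]$, $[-0.8,-0.6]$ and $[-0.6,-0.35]$, the function $V$ is at least $0.084$, $0.288$ and $0.384$ respectively. Since $\int_{-\infty}^X\Gamma=-0.1\ln(1-\Gamma(X))$, condition (R) gives

$$
\int_r^tg\,dt\le20\int_{-1.1}^X\frac{\Gamma}{V}\le0.13+0.3g .
$$

The quantity $y-\max\{x,-1.6\}$ is at least $12.864$ at time $r$. By (2), its derivative is at least $-3.6g$ when $x>-1.6$. When $x\le-1.6$, it cannot decrease while it is below $12.864$. Consequently

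$$
y\ge12.3+x-1.1g . \tag{7}
$$

Together with $\dot x\ge0$, this forces $g\ge(12.3+x-f(x))/(3.1-x)>1.2$. So $X>-0.6$ and $\dot g\ge2.88g$. Using $V<0.49$ in (5), we get

$$
\Delta\ge7.87+x-4.4x^2+g(4.17-2.88x)>0 .
$$

Thus $\dot x\ge V(x)$ until $x=0.8$. The input finishes rising within $\int_{-1.1}^{0.8}dx/V<6.1$ time units. After that, (2) gives $\frac d{dt}(x-y)>7.2$ while $x\le0.8$. Hence the output reaches $0.8$ before $r+13$.

It remains to show that $x\ge0.7$ afterwards. By (7), the level $0.8$ is reached with $g>5$, so (6) holds from then on. Put

$$
\Xi=Y-1.3g+2(x-1.5)_+ .
$$

On arrival $\dot x\ge0.16$, so $\Xi\le1.3-0.1g<0.8$. Suppose $\Xi=0.84$ at a later time. If $0.7\le x\le1.5$, then $\dot\Xi\le9.9+15.02-0.84-1.3\cdot18.8<0$. If $1.5\le x\le2.8$, then $y\ge0$, $g\ge5$ and (6) give

$$
\dot\Xi\le10x^2-2x^3+4x-31.72-g(2x-2.7)<-0.5 .
$$

Hence $\Xi\le0.84$. At $x=0.7$ this gives $\dot x=1.029-\Xi+I>0$. So (R) holds for the output, and $x\ge0.7$ until the next input excursion.

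*Step 4: the length of the pause.* Put $\zeta=z+0.9c(x-y)$. Until the pause ends, $-0.002<z-\zeta<0.044$. By (2),

$$
\dot\zeta=c\big[\,0.9\big(10x-h(x)+g(2-x)+I\big)+5-1.9z\,\big]. \tag{8}
$$

In the box, $10x-h(x)\ge-19.41$. This function is at most $-11.6$ for $x\le-1.1$ and at most $-15.61$ for $x\le-1.6$. The upper bounds give $\zeta(30)\le14.05$ and then

$$
z(t)\le18.71e^{-0.0019(t-30)}-4.616\qquad(30\le t\le r). \tag{9}
$$

If $r\le577$, the output finishes rising before $t=590$, and the second half of (L) holds. Suppose $r>577$. Then $z(r)\le2.01$ by (9).

Let $b=1.82+z/6.5$. Convexity gives $b^3-1.6b^2\ge z+0.38$. Whenever $b\le3.2$, we also have $|\dot b|<0.0051$ and $|\frac d{dt}4.4b^2|<0.15$. Therefore the inequalities $x\ge-b$ and $y\le4.4b^2+0.15$, which hold at $t=0.17$, persist until $r$.

From $r$ until the output reaches $0.8$ we have $z\le2.17$, and the set $\{x\ge-2.14,\ y\le20.151\}$ is invariant. During this time $Y-I\le22.51$.

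For $t'=t-590\ge0$, condition (L) gives $g\ge19.78-20e^{-130t'}$. Also $f(x)+8.6x+4.8=(x+1)^2(4.8-x)\ge0$. So $\xi=2-x\le4.14$ satisfies

$$
\dot\xi\le44.51-28.38\,\xi+82.8e^{-130t'},\qquad \xi\le1.569+3.39e^{-28.38t'} .
$$

At $t'=0.057$ this gives $x>\Theta$. From then on $g\ge19.78$, so $\dot x>13$ on $[\Theta,0.2]$. Since $s'>0.057$, the second half of (L) holds for the output.

In both cases the pause ends before $t=590.1$. Until it ends, the lower bound in (8) gives

$$
z\ge21.43e^{-0.0019t}-6.71>0.27 .
$$

Afterwards $\dot z\ge c(2.75-z)$. So $z$ never reaches $0.25$.

*Step 5: recovery.* From $t=603$ on, the input is at least $0.7$. Compare the neuron with $S_*$, taking $g=20$ and $|J|\le0.19$. By (4),

$$
\frac d{dt}(9cL)\le-2c\,(9cL-0.0047),
$$

and initially $9cL\le216$. After 5400 time units, $|w|\le0.1$. Then (3) gives $\dot L_0\le-0.4(L_0-0.00612)$. Within 100 more units, $|v|\le0.225$ and, from the $u$ equation, $|u|\le0.03$. The neuron is now ready. The same inequalities show that a neuron starting near $S_*$ stays ready, with $|u|\le0.03$, as long as its input is at least $0.7$.

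*Conclusion.* Start every neuron at $S_*$. For $i\in\mathcal A$, insert one excursion in the middle of the history of $x_{i,1}$: descend with slope $-15$ to $-2$, wait 100 units, and return with slope 1, rounding the corners. All $C^1$-close histories are regular.

Successive input excursions of a neuron are more than $2\tau\ge6200$ apart, so the neuron is ready for each one. Steps 1–5 now apply inductively in time. In pairs outside $\mathcal A$, both neurons stay ready. ∎

We next apply the strength of incoherence used in Ref. [3]. The ring is divided into bins of $n$ links. For each bin, $\sigma$ is the time average of the root mean square of $x_{i,k}-x_{i+1,k}$ over that bin. Then $\mathrm{SI}_k$ is the fraction of bins in layer $k$ with $\sigma$ above a threshold $\delta$. The bounds below hold for both upper and lower time averages.

Suppose pairs $i$ and $i+1$ are quiescent, and let $u_k=x_{i,k}-x_{i+1,k}$. Their electrical currents in layer II differ by

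$$
K_{el}(x_{i-P,2}-x_{i+P+1,2})-(2P+1)K_{el}u_2 .
$$

Averaging (4), with $\|\cdot\|$ the root mean square in time, gives

$$
17.37\|u_1\|\le0.02\|u_2\|,\qquad 17.37\|u_2\|\le0.02\|u_1\|+6K_{el}.
$$

So a quiescent bin has $\sigma\le0.35K_{el}$. For global coupling the last term is absent and $\sigma=0$.

On a link joining an active and a quiescent pair, the difference exceeds $2.1$ for at least $29.9$ units per round trip. A bin containing such a link has $\sigma\ge30/(\tau\sqrt n)$.

Now take one quiescent arc of bins, and fill the other bins with any pattern that mixes both kinds of pairs in each bin. Whenever $0.35K_{el}<\delta<30/(\tau\sqrt n)$, we obtain

$$
0<\mathrm{SI}_1=\mathrm{SI}_2<1 .
$$

The two layers have the same coherent domain, whose position and size can be prescribed, and the same spatially disordered domain. The threshold is smaller than the value $0.05$ in Ref. [3], because our lower bound on the pause length is a small part of the period.

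### C. Delayed interaction: prescribed frequency profiles

A pair can also store several pauses. This allows an incoherent domain in which all frequencies differ, and a coherent domain that oscillates.

**Theorem 3.** *Fix $K\in[3.5,20]$ and a sufficiently small $c>0$.*

*(a) For each integer $M\ge1$ there are $\kappa_0>0$, $\lambda_0$ and $\tau_0$, independent of $N$ and $P$, with the following property. Let $\kappa\le\kappa_0$, $\lambda\ge\lambda_0$ and $\tau\ge\tau_0$, and choose any $(m_1,\dots,m_N)\in\{0,\dots,M\}^N$. On a nonempty open set of histories, pairs with $m_i=0$ never fall, and the fall times of each neuron in the other pairs satisfy*

$$
2\tau<t_{j+m_i}-t_j<2\tau+0.2\qquad\text{for all }j .
$$

*(b) Given $R_0>0$ and $\varepsilon>0$, there is $\rho>0$, independent of $M$, with the following property. Suppose $P/N\ge R_0$ and $m_i=1$ for all but at most $\rho N$ pairs. If $\kappa>0$ is small enough, and then $\lambda$ and $\tau$ are large enough, the open set can be chosen so that in each layer the $j$th falls of all neurons with $m_i=1$ lie within $\varepsilon$ of one another, for every $j$. These conditions on $\kappa,\lambda,\tau$ are also uniform in $N$ and $P$.*

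Thus both neurons of pair $i$ have upper and lower frequencies in $[m_i/(2\tau+0.2),\,m_i/(2\tau)]$. These intervals are disjoint for $\tau\ge M$. Assigning distinct values $m_i\ge2$ along an arc in part (b) gives a phase-locked oscillating domain next to a domain of pairwise unlocked neurons. This meets the frequency criterion for a weak chimera [7].

*Proof.* Let $\varphi^t$ and $\psi^t$ be the flows of (1) with $I=0$ and with $g=0$ and $g=K$ respectively. By (4), $\psi$ contracts exponentially to $S_*$, and $0.15<x_*<1.1$. We first study the *ideal response* to an input pause of length $\ell$, which follows $\varphi$ for time $\ell$ and then follows $\psi$.

We use two standard facts for $c\to0$. A compact normally attracting branch of fast equilibria persists as an $O(c)$-close slow curve, and nearby orbits converge exponentially to orbits on it [19]. If the slow flow reaches a generic fold, the orbit leaves along the outgoing fast orbit, with $z$ within $O(c^{2/3})$ of the fold value [20]. We apply the second fact on the center manifold of the fold.

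*Step 1: the time needed to fall.* For $S$ near $S_*$, let $T(S)$ be the first time at which $\varphi^t(S)$ reaches $x=\Theta$, and put $T_0=T(S_*)$. Starting from $S_*$, for $t\le0.1$ we have $y\ge0.9y_*\ge f(x_*)$. Hence $\dot x\le-(9x_*+4.8)+O(c)$ down to $\Theta$. So $T$ is smooth and $T_0<0.1$.

Along this fall, the linearized equations for $c=0$ are

$$
\dot u=f'(x)u-v-w,\qquad \dot v=8.8xu-v,\qquad \dot w=0,
$$

with $|f'|\le2.62$ and $8.8|x|\le9.7$. Suppose that $u>0$, $v\ge0$ and $v+w\le0$ at some time, and let $\bar u$ be the running maximum of $u$ from then on. While $u>0$, we have $v+w\le0.97\bar u$ and $\dot u\ge-3.6\bar u$. Thus $u\ge0.64\bar u>0$ up to $T_0$, and the perturbation delays the fall.

This applies to a kick $(1,0,0)$ at any time in $[0,T_0]$. It also applies at time 0 to

$$
\mathbf e=(1,\ 8.8x_*,\ -K-h'(x_*)),
$$

for which $v+w=f'(x_*)-K<0$. Both conclusions persist for small $c$.

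*Step 2: the longest pause.* With $z=z_*$ frozen and $g=0$, the half-plane $x\le\Theta$ is invariant. It contains one equilibrium and has negative divergence, so the orbit converges to that equilibrium. For small $c$, the orbit then follows the attracting branch $z=-h(x)$ to its generic fold at $x=-16/15$, where $z=z_f\in(-0.607,-0.606)$.

The outgoing fast orbit satisfies $\ddot x+(1-f')\dot x=-h(x)-z_f$, and the right side is positive on $(-16/15,\Theta]$. So $\varphi^t(S_*)$ first returns to $\Theta$ transversally, at a time $T_1$ of order $1/c$.

Put $\Lambda=[\ell_0,T_1]$, where $c\ell_0$ is a small positive constant. For $\ell\in\Lambda$, the state $\varphi^\ell(S_*)$ has $x\le\Theta$ and $y\ge4.4\Theta^2$. Its $z$ is at least $-0.607$ and lies below $z_*$ by an amount bounded away from zero as $c\to0$.

*Step 3: the return.* Freeze such a $z$ and set $g=K$. Let $x_e\ge x_*$ be the zero of the decreasing function $G(x)=K(2-x)-h(x)-z$, and let $F(x)=\int_{x_e}^x(1+K-f')$. Then $\ddot x+F'(x)\dot x=G(x)$, and $x\to x_e$ by (3).

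Since $G(\Theta)>0$, the first crossing of $\Theta$ is transversal. Since $y\ge4.4\Theta^2$ there, its speed satisfies $0<\dot x\le G(\Theta)$. Direct integration gives

$$
2|F(\Theta)|-G(\Theta)=(x_e-\Theta)\,(K+3.8625-7.45x_e+x_e^2)>0 .
$$

For $x_e\le1.15$, positivity follows from $K\ge3.5$. For $x_e>1.15$, it follows from $K\ge(h(x_e)-0.607)/(2-x_e)\ge3.56+8(x_e-1.15)$.

So $|\dot x+F(\Theta)|<|F(\Theta)|$ at the first crossing. The energy $\frac12(\dot x+F)^2-\int_{x_e}^xG$ has derivative $FG\le0$. A return to $\Theta$ with $\dot x\le0$ would need a larger energy, so there is none.

By compactness, for small $c$ every ideal response with $\ell\in\Lambda$ crosses $\Theta$ upward exactly once, transversally. It then follows the slow curve near $x=x_e(z)$, with $z$ increasing to $z_*$. It therefore approaches $S_*$ from the direction $\mathbf e+O(c)$, uniformly in $\ell$.

*Step 4: the output length lies in the interior of $\Lambda$.* Let $U(\ell)\ge\ell$ be the time of the upward crossing. The output pause has length $U(\ell)-T_0$.

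After time $\ell$, compare the response with the orbit that keeps following $\varphi$. While $x_\varphi\le x_\psi\le\Theta$, we have $y_\psi\le y_\varphi$. The two values of $z$ differ by $O(c)$, because $U-\ell$ is bounded as $c\to0$. At a contact $x_\psi=x_\varphi$, we would thus have $\dot x_\psi-\dot x_\varphi\ge2.25K-O(c)>0$. Hence $U\le T_1$ and $U-T_0<T_1$.

For $\ell\ge\ell_0+0.1$, clearly $U-T_0>\ell_0$. For smaller $\ell$, the state at time $\ell$ is close to the lower equilibrium with $z=z_*$. It has $y>27.5$ and $z>6$ if $K\le12$, and $y>38$ and $z>12$ if $K\ge12$. In both cases $Y>2.25K+0.2$ for a further time exceeding $0.1$, which blocks the crossing. So again $U-T_0>\ell_0$.

*Step 5: transfer to the network.* The conclusions of Steps 3 and 4, and the bound $0<T<0.1$, hold for all initial states $S$ in a small closed ball $\mathcal B$ around $S_*$. Write $\Phi=\psi^{d-\ell}\varphi^\ell(S)$ for the state at time $d$. By Steps 1 and 3, we can choose $d_1>2T_1$ such that, for $d\ge d_1$, $\Phi$ lies in the ball of half the radius and $T(\Phi)>T_0$.

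Let $T^-(d)$ be the minimum of $T(\Phi)$ over $S\in\mathcal B$, $\ell\in\Lambda$ and times in $[d_1,d]$. Let $T^+(d)$ be the corresponding supremum over times at least $d$. Then $T^-(d)>T_0$, while $T^+(d)\to T_0$ as $d\to\infty$. We can therefore choose $d_{k+1}\ge d_k+1$ successively so that

$$
T^+(d_{k+1}-1)<T^-(d_k+1),\qquad 1\le k<M. \tag{10}
$$

Call a signal *clean* if $|X(t)-\Theta|\ge a\min\{1,\operatorname{dist}(t,\text{crossing times})\}$. Choose $a>0$ so that all ideal responses satisfy this with $2a$.

For a clean input, (1) differs from the ideal equations by a forcing whose absolute integral over any unit interval is $O(\kappa+1/\lambda)$. Pauses have bounded length. Between them, (4) gives $\frac d{dt}\sqrt L\le-c\sqrt L+|J|$. So, as $\kappa+1/\lambda\to0$, the true response approaches the ideal one uniformly until the next input fall. In particular, all neurons stay in a fixed bounded set, which justifies the estimate of the forcing.

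The true crossings also remain uniformly transversal. The only case needing attention is an upward crossing close in time to that of the input. Then $\ell$ is close to $T_1$, where $\dot x>0$ for every $g\in[0,K]$.

For small $\kappa+1/\lambda$, a clean input with pause lengths in $\Lambda$ and fall spacings at least $d_1$ therefore produces a clean output with lengths in $\Lambda$. The neuron lies in $\mathcal B$ at each input fall, and its own fall follows after a lag $T(\Phi)+o(1)\in(0,0.1)$. For the first fall the lag is $T_0+o(1)$, and we count the preceding spacing as infinite. Choose $\kappa_0$ and $\lambda_0$ so that the errors are less than half of every gap in (10).

*Step 6: pauses never collide.* Put $D_0=0$ and $D_k=d_1+\dots+d_k$. Take $\tau\ge(M+1)(d_M+1)$. In a pair with $m=m_i\ge1$, place $m$ ideal pauses in the history of layer I, with fall spacings above $d_M$. Start all neurons near $S_*$. We claim that the fall times of both neurons always satisfy

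$$
t_{j+k}-t_j\ge D_k,\qquad 1\le k\le M. \tag{11}
$$

This holds for the prescribed falls. The first new fall of layer I comes at least $\tau$ after them. For $k\ge m$, the difference in (11) includes a round trip and exceeds $2\tau$. It remains to show that transmission preserves (11) for $k<m$.

If the input has $t_{j+k}-t_j\ge D_k+1$, this is immediate, since lags lie in $(0,0.1)$. Otherwise, (11) for $k-1$ and $k+1$ gives

$$
t_{j+k}-t_{j+k-1}\le d_k+1,\qquad t_j-t_{j-1}\ge d_{k+1}-1 .
$$

By (10), fall $j+k$ then has a longer lag than fall $j$, so their separation increases. This proves (11) by induction in time.

The case $k=1$ keeps Step 5 applicable forever. Each pause thus returns after $2\tau$ plus two lags. Pairs with $m_i=0$ stay near $S_*$. All conditions on the histories persist under small $C^1$ changes, and (a) follows.

*Step 7: phase locking.* Let $C=\{i:m_i=1\}$, and let $o(1)$ now refer to $\lambda,\tau\to\infty$. Define $x^0(t)=x_*$ for $t\le0$, and let $x^0(t)$ be the potential of $\varphi^t(S_*)$ for $t\ge0$. Let $Z(t)$ be the first-order change in the fall time per unit kick to $x$ at time $t\le T_0$. It decays exponentially as $t\to-\infty$, and it is positive on $[0,T_0]$ by Step 1. Hence

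$$
\int_{-\infty}^{T_0}Z(t)\,[x^0(t+\theta)-x^0(t)]\,dt=-\gamma\theta+O(\theta^2),\qquad \gamma=\int_0^{T_0}Z\,|\dot x^0|\,dt>0 . \tag{12}
$$

In a given round, let $s_i$ be the time at which layer-II neuron $i\in C$ receives its input fall. Its lag is

$$
T_0+\int_{-\tau}^{T_0}Z(t)\,I_i(s_i+t)\,dt+O(\kappa^2)+o(1),
$$

where we set $I_i=0$ before time 0. The lag in layer I is $T_0+o(1)$.

Suppose the $s_i$ lie within $\varepsilon$ of one another. For $j\in C$ we have $x_{j,2}(s_i+t)=x^0(t+s_i-s_j)+O(\kappa)+o(1)$, so (12) gives the contribution of that neighbor. At most $\rho P/R_0$ neighbors lie outside $C$, and each contributes $O(K_{el})$. After removing the common shift $2\tau+2T_0$, one round therefore acts as

$$
s\mapsto[(1-\eta)\,\mathrm{Id}+\eta\,\Pi]\,s+\eta\,O(\varepsilon^2+\rho/R_0+\kappa)+o(1). \tag{13}
$$

Here $\eta=\gamma(2P+1)K_{el}\in[\gamma\kappa,1.5\gamma\kappa]$, and $\Pi$ averages over $2P+1$ consecutive sites. For sites outside $C$ we use auxiliary values $s_j$ that follow the linear rule exactly. Their effect is included in the term $\rho/R_0$. The constants in (13) do not depend on $M$, $N$ or $P$.

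Since $P/N\ge R_0$, a bounded number of averaging steps covers the ring. More precisely, all entries of some power $\Pi^p$ are at least $\vartheta_0/N$, with $p$ and $\vartheta_0>0$ depending only on $R_0$. In the $\lceil1/\eta\rceil$th power of the matrix in (13), the binomial weight of $\Pi^p$ is bounded below as $\eta\to0$. That power therefore contracts the spread $\max s-\min s$ by a factor $1-\vartheta$, with $\vartheta=\vartheta(R_0)>0$.

Over these rounds, the errors add at most $O(\varepsilon^2+\rho/R_0+\kappa)+o(1)/\eta$ to the spread. We may assume $\varepsilon$ is small. Choose $\rho$, then $\kappa$, then $\lambda$ and $\tau$, so that this sum is below $\vartheta\varepsilon/4$.

Start the pairs in $C$ with nearly equal histories. The spread is then at most $\varepsilon/4$ after each block of $\lceil1/\eta\rceil$ rounds, and at most $\varepsilon/2$ in between. The actual fall times in both layers differ from the $s_i$ by common shifts and $O(\kappa)+o(1)$. This proves (b). ∎

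## IV. Discussion and Conclusion

We have proved that the network of Ref. [3] supports permanent between-layer synchronous chimeras for local, nonlocal and global electrical coupling. At the published neuron and synapse parameters, $2^N$ patterns coexist under explicit conditions. With slow adaptation and steep synapses, $(M+1)^N$ frequency profiles coexist for any fixed $M$, and for nonlocal or global coupling the coherent domain can oscillate in phase. The delayed chemical loop stores each pair's frequency, and the electrical synapses lock the phases of the coherent domain.

These results also change the interpretation of the numerical phase diagrams. The coherent steady state remains stable at every delay for $K\ge2.9$, including the parameters of Theorem 2. Its absence from simulations at large delay must therefore reflect the initial histories or the finite observation time.

Our results have definite limits. Theorem 2 uses stronger chemical coupling and much longer delays than Ref. [3]. Theorem 3 reaches the simulated range $3.5\le K\le4$, but its bounds on $c$, $\lambda$, $\kappa$ and $\tau$ are not explicit. We prove that the patterns persist on open sets of histories, without deciding whether the motion within a pattern is periodic or chaotic. Whether the chimeras observed near $K=1.1$ without delay are permanent remains open.
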